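\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfW}{\mathsf W}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\HK}{\mathsf{HK}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tD}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\ppi}{\boldsymbol\pi}
\newcommand{\sn}{\operatorname{sn}}

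\title[Sharp contraction and Gaussian comparison]{Sharp contraction and Gaussian comparison for heat flows in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the contraction and regularization theorems of Luise and Savar\'e. First, we characterize the convex functionals of $n$ solutions that decrease along the possibly nonlinear heat flow of every metric measure space.

In $\RCD(K,N)$ spaces we then bound every Csisz\'ar divergence between two solutions, taken at two different times, by the corresponding divergence between $N$-dimensional Gaussian measures. The bound is attained for $K=0$ and every real $N\ge1$, and for $N=\infty$ and every $K$ at equal times. It yields the optimal Hellinger--Wasserstein estimate for all exponents. The analogous comparison with the sphere or with hyperbolic space is shown to be false.
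\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tendency of a diffusion to bring its solutions together can be measured by convex integral functionals or by transport distances. The first kind of estimate reflects the Markov property, and the second reflects the curvature of the underlying space \cite{BGL14,AGS14D,AGS15}. Luise and Savar\'e \cite{LS} studied both, and the passage from one to the other, for the heat flow $(\sfP_t)_{t\ge0}$ of a metric measure space $(X,\sfd,\gm)$. This flow is the $L^2$ gradient flow of the Cheeger energy and need not be linear.

Their contraction theorem \cite[Theorem 4.1]{LS} states that
\begin{equation}\label{LS1}
\int_X E(\sfP_tf_1,\sfP_tf_2)\,\dd\gm\le\int_X E(f_1,f_2)\,\dd\gm
\end{equation}
for every convex l.s.c.\ $E:\R^2\to[0,\infty]$ vanishing at the origin. Their regularization theorems \cite[Theorems 5.2, 5.4]{LS} hold in $\RCD(K,\infty)$ spaces. They bound Hellinger distances by Wasserstein and Hellinger--Kantorovich distances:
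\begin{align}
\He_p(\sfP_t^*\mu_0,\sfP_t^*\mu_1)&\le\frac{\sfW_p(\mu_0,\mu_1)}{p\sqrt{R_K(t)}},\qquad p\in[1,2],\label{LS2}\\
\He_2(\sfP_t^*\mu_0,\sfP_t^*\mu_1)&\le\HK_{4R_K(t)}(\mu_0,\mu_1),\qquad R_K(t):=2\int_0^te^{2Kr}\,\dd r.\label{LS3}
\end{align}

Our first result, Theorem \ref{thm:contraction}, identifies all the inequalities of type \eqref{LS1} for any number $n$ of solutions. A convex integrand $E\in C^2(\R^n)$ works in every metric measure space if and only if its Hessian stays positive semidefinite when each off-diagonal entry is replaced by minus its absolute value. For l.s.c.\ integrands the same test applies to the Moreau envelopes. The condition is automatic for $n=2$. For $n\ge3$ and $E(z)=|z|^p$, $p>2$, it holds exactly when $p\le2+n/(n-2)$.

The central result, Theorem \ref{thm:main}, concerns regularization. It covers all Csisz\'ar divergences $\mathscr H$, takes the dimension into account, and allows different times for the two solutions. For Dirac masses in an $\RCD(0,N)$ space with $N$ an integer, it says that
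\begin{equation}\label{intro}
\mathscr H(\sfP_s^*\delta_x\mid\sfP_t^*\delta_y)\le
\mathscr H\big(\mathcal N(0,2sI_N)\mid\mathcal N(\sfd(x,y)e_1,2tI_N)\big)\qquad\text{for all }s,t>0.
\end{equation}
Thus two heat kernels are never easier to tell apart, in the sense of Blackwell \cite{Bl}, than their Euclidean counterparts. The theorem holds for all $K\in\R$, all real $N\ge1$ and arbitrary finite measures. Among its consequences is the estimate
\begin{equation}\label{intro2}
\He_2^2(\sfP_s^*\mu_0,\sfP_t^*\mu_1)\le2-2\Big(\frac{2\sqrt{st}}{s+t}\Big)^{N/2}\exp\Big(-\frac{\sfW_2^2(\mu_0,\mu_1)}{8(s+t)}\Big)
\end{equation}
for probability measures on $\RCD(0,N)$ spaces. At equal times it gives \eqref{LS2} with the optimal constant for every $p\in[1,\infty)$, and it replaces the cost defining $\HK$ in \eqref{LS3} by the optimal, quadratic one.

Several special cases were known. Baudoin and Eldredge \cite{BE} proved that \eqref{LS3} is equivalent to the reverse Poincar\'e inequality, and related R\'enyi divergences to Wang's Harnack inequality. The optimal constant in \eqref{LS2} for $p=1$ follows from a Lipschitz estimate of De Ponti and Mondino \cite{DM}. More generally, the equal-time case of our theorem can be derived from the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL96}; see \cite{BGL15} for its two-point form. The same inequality underlies the gradient estimate of Bamler \cite{Ba} and the convex-order bound of Koirala \cite{Ko} for the spatial logarithmic derivative of the heat kernel along a Ricci flow. These comparisons are dimension-free, and \eqref{intro} shows that the dimension cannot be ignored when $s\ne t$. Sharp dimensional bounds under $\mathrm{CD}(0,N)$ were known for particular functionals: the Li--Yau Harnack inequality \cite{LY}, and the entropy and power inequalities of \cite{BL06,BBG}. To our knowledge the comparison for all divergences at different times is new, also on smooth manifolds. It rests on a joint estimate for $\sfP_tf$, $|\nabla\sfP_tf|$ and $\Delta\sfP_tf$ (Proposition \ref{prop:pointwise}), which contains both the Bakry--Ledoux and the Li--Yau inequality.

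For $K\ne0$ and $N<\infty$ one would like to replace the Gaussians in \eqref{intro} by the heat kernels of the sphere or of hyperbolic space. Kuwada and Sturm \cite{KS} proved such a comparison for the total variation at equal times, and Yu and Zhao \cite{YZ} asked a related question about Li--Yau inequalities. Theorem \ref{thm:counter} shows that the full comparison is false for both signs of the curvature, in every integer dimension $N\ge2$. In the range $K\ne0$, $N<\infty$ our Gaussian bound remains valid, but we do not determine the optimal one.

\smallskip
\textit{Plan of the paper.}
Section \ref{sec:div} introduces the divergences and the Gaussian measures used for comparison, and Section \ref{sec:mms} recalls the calculus we need. The contraction theorem is proved in Section \ref{sec:contr} and the regularization theorem in Section \ref{sec:reg}. Section \ref{sec:opt} contains the equality cases and the counterexamples.

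\section{Divergences and Gaussian measures}\label{sec:div}

\subsection{Csisz\'ar divergences}
Let $H:[0,\infty)^2\to[0,\infty]$ be l.s.c., convex and positively $1$-homogeneous, with $H(0,0)=0$. For finite nonnegative measures $\mu_i=\varrho_i\nu$ on a space $\Omega$, set
\[
\mathscr H(\mu_0\mid\mu_1):=\int_\Omega H(\varrho_0,\varrho_1)\,\dd\nu .
\]
This does not depend on $\nu$. The choice $H=|r_0^{1/p}-r_1^{1/p}|^p$ gives $\He_p^p$, and $H=r_0\log(r_0/r_1)-r_0+r_1$ gives the relative entropy $\KL$. We write $\sfW_p$ for the Wasserstein distance. Following \cite{LMS,LS}, $\HK_\alpha^2(\mu_0,\mu_1)$ is the infimum of
\begin{equation}\label{ET}
\KL(\pi_0\mid\mu_0)+\KL(\pi_1\mid\mu_1)+\int_{X\times X}\ell(\sfd(x_0,x_1))\,\dd\ppi
\end{equation}
over finite measures $\ppi$ with marginals $\pi_0,\pi_1$, for the cost $\ell(d)=-\log\cos^2\min\{d/\sqrt\alpha,\pi/2\}$.

The following standard fact reduces all divergences to one family.

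\begin{lemma}\label{lem:reduction}
$\mathscr H$ is the increasing limit of nonnegative functionals of the form
\[
\alpha_0\mu_0(\Omega)+\alpha_1\mu_1(\Omega)+\sum_{j=1}^Jc_j(\mu_1-\lambda_j\mu_0)_+(\Omega),\qquad \alpha_i\in\R,\quad c_j,\lambda_j>0,
\]
with coefficients depending only on $H$.
\end{lemma}

\begin{proof}
$H$ is the supremum of countably many linear forms, the first of which we take to be $0$. Let $H_k$ be the maximum of the first $k$. Since $H_k(1,\cdot)$ is convex and piecewise affine, we have $H_k(r_0,r_1)=\alpha_0r_0+\alpha_1r_1+\sum_jc_j(r_1-\lambda_jr_0)_+$. Now apply monotone convergence.
\end{proof}

\subsection{Gaussian measures of real dimension}
Fix $N\in[1,\infty)$. Let $Z$ be a standard normal variable and $Y$ an independent $\chi^2$ variable with $N-1$ degrees of freedom ($Y=0$ if $N=1$). For $m\in\R$ and $v>0$ put
\[
\Theta:=\tfrac12(Z^2+Y-N),\qquad\gamma_{m,v}:=\text{the law of }(m+\sqrt v\,Z,\,vY)\text{ in }\R^2 .
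\]
With respect to a reference measure depending only on $N$, the density of $\gamma_{m,v}$ is
\begin{equation}\label{density}
v^{-N/2}\exp\Big(-\frac{(z-m)^2+y}{2v}\Big).
\end{equation}
For integer $N$, $\gamma_{m,v}$ is the image of $\mathcal N(me_1,vI_N)$ under $(z,z')\mapsto(z,|z'|^2)$. The Gaussian densities factor through this map, so it preserves their divergences.

\begin{lemma}\label{lem:ibp}
Let $\psi\in C^2(\R)$ have bounded second derivative and let $a,b,c\in\R$. Put $S=a+bZ+c\Theta$, $z_1=\Ex[Z\psi'(S)]$ and $z_2=\Ex[\Theta\psi'(S)]$. Then
\begin{gather}
b\,\Ex[Y\psi''(S)]=(N-1)z_1,\label{id1}\\
\Ex[(b+cZ)^2\psi''(S)]+c^2\,\Ex[Y\psi''(S)]=bz_1+2cz_2.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
We use $\Ex[Z\phi]=\Ex[\partial_Z\phi]$ and $\Ex[(Y-N+1)\phi]=2\Ex[Y\partial_Y\phi]$, with $\partial_ZS=b+cZ$ and $\partial_YS=c/2$. They give
\[
\Ex[YZ\psi']=\Ex[Y(b+cZ)\psi''],\qquad\Ex[(Y-N+1)Z\psi']=c\,\Ex[YZ\psi''],
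\]
whose difference is \eqref{id1}. They also give
\[
\Ex[(b+cZ)^2\psi'']=bz_1+c\,\Ex[(Z^2-1)\psi'],\qquad c^2\,\Ex[Y\psi'']=c\,\Ex[(Y-N+1)\psi'],
\]
whose sum is \eqref{id2}.
\end{proof}

The curvature enters through $R_K$ and the functions
\[
V_K(t):=\Big(8\int_0^t(t-r)e^{-2Kr}\,\dd r\Big)^{1/2},\qquad T_K:=\frac{V_K}{V_K'},\qquad
\omega_K(s,t):=\frac{\int_s^t\sqrt{R_K/V_K}\;\dd V_K}{V_K(t)-V_K(s)},
\]
with $\omega_K(t,t):=\sqrt{R_K(t)/V_K(t)}$. In particular $R_0=V_0=2t$, $T_0=t$ and $\omega_0=1$. Since $(V_K^2)'=4e^{-2Kt}R_K$ and $(V_K^2)''=8e^{-2Kt}$, we have
\begin{equation}\label{ode}
R_K'=2+2KR_K,\qquad T_K'=2-2T_K/R_K,\qquad R_K(0+)=T_K(0+)=0 .
\end{equation}

\section{Calculus in metric measure spaces}\label{sec:mms}

\subsection{The Cheeger energy and its gradient flow}
A metric measure space is a complete separable metric space $(X,\sfd)$, not reduced to a point, with a Borel measure $\gm$ of full support such that $\gm(B_r(o))\le Ae^{Br^2}$ for some $o,A,B$. We write $|\tD f|$ for the slope of a Lipschitz function. The Cheeger energy $\Ch$ is the $L^2$ relaxation of $\frac12\int|\tD f|^2\dd\gm$ from bounded Lipschitz functions, and its domain is $W^{1,2}$.

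We use the following properties of its gradient flow \cite{AGS14I}. The curve $t\mapsto\sfP_tf$ is continuous in $L^2$ and locally Lipschitz for $t>0$, with derivative $\Delta\sfP_tf\in-\partial\Ch(\sfP_tf)$. Moreover $\Ch(\sfP_tf)\to\Ch(f)$ as $t\downarrow0$. Each $\sfP_t$ fixes $0$ and contracts $L^2$ and $L^\infty$ distances. If $\gm(X)<\infty$, it commutes with the addition of constants.

\subsection{$\RCD(K,N)$ spaces}
For $K\in\R$ and $N\in[1,\infty]$, an $\RCD(K,N)$ space is an $\RCD(K,\infty)$ space satisfying the Bakry--\'Emery condition $\mathrm{BE}(K,N)$ \cite{AGS15,EKS}. It is a length space. The semigroup is linear, and $\sfP_tf(x)=\int f\,\dd\sfP_t^*\delta_x$ for probability measures $\sfP_t^*\delta_x$. By \cite{AGS14D,AGS15,Sa}:
\begin{itemize}
\item if $f\in L^\infty$, then $\sfP_tf$ is Lipschitz with constant at most $\|f\|_\infty/\sqrt{R_K(t)}$;
\item if $f\in C_b(X)$, then $\sfP_tf\to f$ pointwise as $t\downarrow0$;
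\item if $u\in W^{1,2}$ and $u,|\nabla u|\in L^\infty$, then $|\tD\sfP_tu|\le e^{-Kt}\sfP_t|\nabla u|$ everywhere.
\end{itemize}
Integrating the last bound along a curve and letting $t\downarrow0$ gives the following. If $u\in W^{1,2}$ is bounded and Lipschitz, and $|\nabla u|\le\Xi$ a.e.\ with $\Xi\in C_b(X)$, then
\begin{equation}\label{upper}
|u(x_1)-u(x_0)|\le\int_0^1\Xi(x_\tau)|\dot x_\tau|\,\dd\tau\qquad\text{for every Lipschitz curve }(x_\tau).
\end{equation}

A \emph{test function} is a function $u\in D(\Delta)$ with $u,|\nabla u|\in L^\infty$ and $\Delta u\in W^{1,2}$. By \cite{Sa,Gi} it has a Hessian $\mathsf H\in L^2$, and $|\nabla u|^2\in W^{1,2}$ with $\nabla|\nabla u|^2=2\mathsf H(\nabla u,\cdot)$. Han's improved Bochner inequality \cite[Proposition 3.2, Theorem 3.3]{Han} states that
\begin{equation}\label{Han}
\tfrac12\boldsymbol\Delta|\nabla u|^2-\la\nabla u,\nabla\Delta u\ra\gm\ge\Big(K|\nabla u|^2+|\mathsf H|^2+\frac{(\Delta u-\operatorname{tr}\mathsf H)^2}{N-\mathsf n}\Big)\gm
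\end{equation}
as measures. Here $\mathsf n\le N$ is the local dimension of the tangent module. Where $\mathsf n=N$, one has $\Delta u=\operatorname{tr}\mathsf H$ and the last term is read as $0$. For $N=\infty$ the inequality holds without that term \cite{Gi}. When $N<\infty$, distance functions have gradient of norm one a.e., so $\mathsf n\ge1$.

\begin{lemma}\label{lem:bochner}
Let $u$ be a test function. Put $g=|\nabla u|$ and $w=\Delta u$, and let $e=\nabla u/g$ on $\{g>0\}$ and $e=0$ elsewhere. Then $g\in W^{1,2}$. Put $\eta=\la\nabla g,e\ra$. For all $\sigma\in L^\infty$ and all nonnegative $\phi\in W^{1,2}\cap L^1\cap L^\infty$,
\[
\int\Big(\tfrac12\la\nabla g^2,\nabla\phi\ra+\phi\la\nabla u,\nabla w\ra\Big)\dd\gm\le-\int\phi\Big(Kg^2+|\nabla g|^2+2\sigma(w-\eta)-(N-1)\sigma^2\Big)\dd\gm .
\]
For $N=\infty$ this holds with the terms containing $\sigma$ deleted.
\end{lemma}

\begin{proof}
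Approximating $g$ by $\sqrt{g^2+\eps^2}-\eps$ shows that $g\in W^{1,2}$ and $\nabla g=\mathsf H(e,\cdot)$. Hence $|\mathsf H|\ge|\nabla g|$, which is all that is needed when $N=\infty$.

Let $N<\infty$. On $\{g>0\}$, complete $e=e_1$ to an orthonormal frame. Then $\eta=\mathsf H_{11}$ and
\[
|\mathsf H|^2\ge|\nabla g|^2+\sum_{i\ge2}(2\sigma\mathsf H_{ii}-\sigma^2),\qquad
\frac{(w-\operatorname{tr}\mathsf H)^2}{N-\mathsf n}\ge2\sigma(w-\operatorname{tr}\mathsf H)-(N-\mathsf n)\sigma^2 .
\]
The right-hand sides add up to $|\nabla g|^2+2\sigma(w-\eta)-(N-1)\sigma^2$.

On $\{g=0\}$ we have $\mathsf H=0$ a.e. This follows from the locality of gradients and the formula
\[
2\mathsf H(\nabla f_1,\nabla f_2)=\la\nabla f_1,\nabla\la\nabla u,\nabla f_2\ra\ra+\la\nabla f_2,\nabla\la\nabla u,\nabla f_1\ra\ra-\la\nabla u,\nabla\la\nabla f_1,\nabla f_2\ra\ra
\]
for test functions $f_1,f_2$. There the second inequality above and $\mathsf n\ge1$ give the same lower bound.

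It remains to test \eqref{Han} with $\phi$. This is justified by approximating $\phi$ in $W^{1,2}$ by nonnegative Lipschitz functions with bounded support.
\end{proof}

\section{Contraction of functionals of several solutions}\label{sec:contr}

For a symmetric $n\times n$ matrix $A$, let $A^\flat$ be the matrix with entries $A^\flat_{ii}=A_{ii}$ and $A^\flat_{ij}=-|A_{ij}|$ for $i\ne j$. This is the comparison matrix familiar from the theory of diagonal dominance. Set
\[
\mathcal D_n:=\{A:A^\flat\ge0\}=\Big\{A:\sum_iA_{ii}m_i^2\ge\sum_{i\ne j}|A_{ij}|m_im_j\ \text{ for all }m\in[0,\infty)^n\Big\}.
\]
This is a closed convex cone of positive semidefinite matrices. For $n\le2$ it contains all of them.

Given a convex l.s.c.\ $E:\R^n\to[0,\infty]$ with $E(0)=0$, write
\[
\mathscr E(\ff)=\int_XE(\ff)\,\dd\gm,\qquad E_\lambda(z)=\min_{z'}\Big\{E(z')+\frac{|z-z'|^2}{2\lambda}\Big\}.
\]
The Moreau envelope $E_\lambda$ is convex, has $1/\lambda$-Lipschitz gradient, and increases to $E$ as $\lambda\downarrow0$. We let $\sfP_t$ act on each component of $\ff\in L^2(X;\R^n)$. We say that $E$ is \emph{contracted on $X$} if $\mathscr E(\sfP_t\ff)\le\mathscr E(\ff)$ for all $\ff$ and $t$.

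\begin{theorem}\label{thm:contraction}
The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is contracted on every metric measure space.
\item[(b)] For every $p\in(1,2)$, $E$ is contracted on $[0,1]^n$ with the $\ell^p$ distance and Lebesgue measure.
\item[(c)] For every $\lambda>0$, $\nabla^2E_\lambda\in\mathcal D_n$ almost everywhere.
\end{enumerate}
If $E\in C^2(\R^n)$, they are also equivalent to $\nabla^2E\in\mathcal D_n$ everywhere.
\end{theorem}

We first treat smooth integrands. The next lemma follows the method of \cite[Section 4]{LS}, which perturbs by the map $\mathrm{Id}-\nabla E$.

\begin{lemma}\label{lem:suff}
If $E\in C^2(\R^n)$ and $\nabla^2E\in\mathcal D_n$ everywhere, then \textup{(a)} holds.
\end{lemma}

\begin{proof}
Suppose first that $\ff$ takes values in a cube $Q=[-M,M]^n$. Then so does $\boldsymbol h=\sfP_t\ff$. Let $J=\mathrm{Id}-\eps\nabla E$, and note that $J(0)=0$. For small $\eps>0$, at every point of $Q$ the matrix $(|\partial_jJ_i|)_{ij}$ equals $I-\eps(\nabla^2E)^\flat$ and lies between $0$ and $I$. For Lipschitz $\boldsymbol k:X\to Q$ we have $|\tD(J_i\circ\boldsymbol k)|\le\sum_j|\partial_jJ_i(\boldsymbol k)||\tD k_j|$, and therefore
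\[
\sum_i|\tD(J_i\circ\boldsymbol k)|^2\le\sum_i|\tD k_i|^2 .
\]
Apply this to recovery sequences for $\Ch(h_i)$, truncated at $\pm M$. We obtain $\sum_i\Ch(J_i\circ\boldsymbol h)\le\sum_i\Ch(h_i)$. Since $-\Delta h_i\in\partial\Ch(h_i)$, for a.e.\ $t>0$
\[
\eps\frac{\dd}{\dd t}\mathscr E(\sfP_t\ff)=\eps\sum_i\int\partial_iE(\boldsymbol h)\Delta h_i\,\dd\gm\le\sum_i\big(\Ch(J_i\circ\boldsymbol h)-\Ch(h_i)\big)\le0 .
\]
As $\mathscr E$ is continuous on $L^2(X;Q)$, the claim follows for bounded $\ff$. For general $\ff$, apply it to $\ff\,1_{\{|\ff|\le M\}}$ and use Fatou's lemma as $M\to\infty$.
\end{proof}

\begin{lemma}\label{lem:nec}
If a nonnegative convex $E\in C^2(\R^n)$, not necessarily vanishing at $0$, satisfies \textup{(b)}, then $\nabla^2E\in\mathcal D_n$ everywhere.
\end{lemma}

\begin{proof}
Suppose that $A=\nabla^2E(z)\notin\mathcal D_n$. Choose $m\in[0,\infty)^n$ and $\theta\in(0,1)$ with
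\[
\sum_iA_{ii}m_i^2<\theta\sum_{i\ne j}|A_{ij}|m_im_j .
\]
Define $\xi^j\in\R^n$ by $\xi^j_j=1$ and $\xi^j_i=-\theta\operatorname{sign}A_{ij}$ for $i\ne j$. Let $q$ be conjugate to $p$, and let $j_q$ be the gradient of $\frac12\|\cdot\|_q^2$. As $q\to\infty$, $j_q(\xi^i)$ tends to the $i$-th coordinate vector. We can therefore fix $p$ so that
\begin{equation}\label{neg}
\sum_{i,j}A_{ij}m_im_j\,\xi^j\cdot j_q(\xi^i)<0 .
\end{equation}
On the cube, $\Ch(h)=\frac12\int\|\dd h\|_q^2\,\dd x$ with domain $H^1$. Take $f_i(x)=z_i+\delta m_i\,\xi^i\cdot x$. For a.e.\ $t>0$,
\[
\frac{\dd}{\dd t}\mathscr E(\sfP_t\ff)=-\int\sum_{i,j}\partial_{ij}E(\sfP_t\ff)\;\dd\sfP_tf_j\cdot j_q(\dd\sfP_tf_i)\,\dd x .
\]
As $t\downarrow0$, convergence of the energies and uniform convexity give $\sfP_tf_i\to f_i$ strongly in $H^1$. The functions $\sfP_tf_i$ are also uniformly bounded. Hence the right-hand side converges to
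\[
-\delta^2\int\sum_{i,j}\partial_{ij}E(\ff)\,m_im_j\,\xi^j\cdot j_q(\xi^i)\,\dd x .
\]
For small $\delta$ this is positive by \eqref{neg}, which contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Clearly (a) implies (b). Assume (b). Given $\ff$, let $\boldsymbol g(x)$ be the minimizer in the definition of $E_\lambda(\ff(x))$. Writing $\mathscr E_\lambda$ for the functional associated with $E_\lambda$, we have
\[
\mathscr E_\lambda(\sfP_t\ff)\le\mathscr E(\sfP_t\boldsymbol g)+\frac{\|\sfP_t\ff-\sfP_t\boldsymbol g\|_2^2}{2\lambda}\le\mathscr E(\boldsymbol g)+\frac{\|\ff-\boldsymbol g\|_2^2}{2\lambda}=\mathscr E_\lambda(\ff).
\]
So $E_\lambda$ is contracted on the cubes. The same is then true of its translates, and hence of its mollifications. By Lemma \ref{lem:nec} the Hessians of these mollifications lie in $\mathcal D_n$. They converge a.e.\ to $\nabla^2E_\lambda$, which proves (c).

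Assume (c). Mollify $E_\lambda$ and subtract the first-order Taylor polynomial at $0$. The resulting integrands satisfy the hypotheses of Lemma \ref{lem:suff}, are bounded by $|z|^2/(2\lambda)$, and converge pointwise to $E_\lambda$. By dominated convergence $E_\lambda$ satisfies (a), and by monotone convergence so does $E$.

The last assertion is the content of the two lemmas.
\end{proof}

For $n=2$ condition (c) always holds, and we recover \eqref{LS1}.

\begin{corollary}
Let $n\ge3$ and $p>2$. The integrand $|z|^p$ is contracted on every metric measure space if and only if $p\le2+n/(n-2)$.
\end{corollary}

\begin{proof}
Put $\tau=p-2$ and $y_i=z_i^2/|z|^2$. Up to a positive factor, $(\nabla^2E)^\flat$ equals $\operatorname{diag}(1+2\tau y_i)-\tau(\sqrt{y_iy_j})_{ij}$. This matrix is positive semidefinite if and only if $\tau\sum_iy_i/(1+2\tau y_i)\le1$. By concavity the sum is largest at $y_i=1/n$, where the condition reads $\tau(n-2)\le n$.
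\end{proof}

\section{Gaussian comparison in $\RCD(K,N)$ spaces}\label{sec:reg}

Throughout this section $X$ is an $\RCD(K,N)$ space, and we drop the index $K$ from $R,V,T,\omega$. When $N=\infty$ we consider only equal times, and we define $Y$ and $\gamma_{m,v}$ as for $N=1$.

\begin{theorem}\label{thm:main}
Let $s,t>0$, with $s=t$ if $N=\infty$. Let $\ppi$ be a finite measure on $X\times X$, let $r_0,r_1\in L^1(\ppi)$ be nonnegative, and let $\mu_i$ be the $i$-th marginal of $r_i\ppi$. Then for every $\mathscr H$ as in Section \ref{sec:div},
\begin{equation}\label{main}
\mathscr H(\sfP_s^*\mu_0\mid\sfP_t^*\mu_1)\le\int_{X\times X}\mathscr H\big(r_0\,\gamma_{0,V(s)}\,\big|\,r_1\,\gamma_{\sfd(x_0,x_1)/\omega(s,t),\,V(t)}\big)\,\dd\ppi(x_0,x_1).
\end{equation}
\end{theorem}

We first prove an infinitesimal version and then integrate it along a suitable path in space-time.

\subsection{A joint estimate for the gradient and the Laplacian}
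Call $f$ \emph{admissible} if $f=\int_0^\infty\sfP_rf_0\,\vartheta(r)\,\dd r$, where $f_0:X\to[0,1]$ is continuous with bounded support and $\vartheta\in C_c^\infty(0,\infty)$ is a probability density. In that case $t\mapsto\sfP_tf$ is a smooth curve on $[0,\infty)$, both in $W^{1,2}$ and in the space of bounded Lipschitz functions. Its values and its derivatives $\Delta^k\sfP_tf$ are test functions.

\begin{proposition}\label{prop:pointwise}
Let $f$ be admissible, $t>0$ and $a,b,c\in\R$, with $c=0$ if $N=\infty$. Then
\begin{equation}\label{pointwise}
a\,\sfP_tf+b\sqrt{R(t)}\,|\nabla\sfP_tf|+c\,T(t)\,\Delta\sfP_tf\le\Ex\,(a+bZ+c\Theta)_+\qquad\gm\text{-a.e.}
\end{equation}
\end{proposition}

\begin{proof}
We write the proof for $N<\infty$. For $N=\infty$, delete the variables $c$ and $z_2$ and every term containing them or $\sigma$.

\emph{Step 1: a convex function of three variables.}
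For $\eps>0$ let
\[
\psi(r)=\tfrac12\big(r+\sqrt{r^2+\eps^2}\big)+\eps r^2,\qquad\Psi(a,b,c)=\Ex\,\psi(a+bZ+c\Theta).
\]
The variables $1,Z,\Theta$ are nonzero and orthogonal, so $\Psi$ is smooth and uniformly convex. It is also even in $b$. Its Legendre transform $G(z_0,z_1,z_2)$ is therefore smooth and even in $z_1$. Moreover $\nabla G=(\nabla\Psi)^{-1}$, and the Hessians of $G$ and $\Psi$ at corresponding points are inverse to each other.

We can write $\partial_{z_1}G=z_1\beta$, where
\[
\beta(z):=\int_0^1\partial_{z_1}^2G(z_0,\tau z_1,z_2)\,\dd\tau
\]
is smooth and positive. In particular $G$ is a $C^1$ function of $(z_0,z_1^2,z_2)$, with derivative $\beta/2$ in the middle variable. If $(a,b,c)=\nabla G(z)$ and $S=a+bZ+c\Theta$, then $z_1,z_2$ are as in Lemma \ref{lem:ibp}. So \eqref{id1} gives
\begin{equation}\label{id3}
\Ex[Y\psi''(S)]=(N-1)/\beta(z),
\end{equation}
first for $z_1\ne0$ and then everywhere by continuity. Finally, Jensen's inequality gives $\Psi(a,b,c)\ge a_+$. Hence
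\begin{equation}\label{initial}
G(r,0,0)\le0\qquad\text{for }r\in[0,1].
\end{equation}

\emph{Step 2: evolution along the flow.}
Put $u=\sfP_tf$, $g=|\nabla u|$, $w=\Delta u$, and
\[
z=(z_0,z_1,z_2):=(u,\sqrt R\,g,Tw),\qquad h:=G(z).
\]
In this step and the next, $(a,b,c):=\nabla G(z)$ and $\beta:=\beta(z)$ are functions of $(t,x)$. For fixed $t$, each of $h,a,b,c,\beta$ differs by a constant from an element of $W^{1,2}\cap L^\infty$, and $\beta$ is bounded away from zero.

The curves $u,g^2,w$ are $C^1$ in $L^2$ and locally bounded in $L^\infty$. Thus $h-G(0)$ is continuous in $L^2$ for $t\ge0$, and is $C^1$ for $t>0$ with
\[
\partial_th=aw+\tfrac12R'\beta g^2+R\beta\la\nabla u,\nabla w\ra+cT'w+cT\Delta w .
\]
Fix $\bar t>0$ and a nonnegative $\bar\varphi\in L^1\cap L^\infty$, and let $\varphi=\sfP_{\bar t-t}\bar\varphi$. Since $\int\varphi\,\dd\gm$ is constant, for $0<t<\bar t$ we have
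\[
\frac{\dd}{\dd t}\int h\varphi\,\dd\gm=\int\big(\varphi\,\partial_th+\la\nabla h,\nabla\varphi\ra\big)\dd\gm .
\]
Introduce
\[
\mathcal G:=\sum_{i,j}\partial_{ij}G(z)\la\nabla z_i,\nabla z_j\ra=\la\nabla a,\nabla u\ra+Rg\la\nabla\beta,\nabla g\ra+R\beta|\nabla g|^2+T\la\nabla c,\nabla w\ra .
\]
Using $\nabla h=a\nabla u+\frac12R\beta\nabla g^2+cT\nabla w$ and integrating by parts, we get
\[
\int\la\nabla h,\nabla\varphi\ra\dd\gm=\frac R2\int\la\nabla g^2,\nabla(\beta\varphi)\ra\dd\gm-\int\varphi\big(aw+cT\Delta w+\mathcal G-R\beta|\nabla g|^2\big)\dd\gm .
\]
Now apply Lemma \ref{lem:bochner} with $\phi=\beta\varphi$ and $\sigma=c/(R\beta)$. This gives $\frac{\dd}{\dd t}\int h\varphi\,\dd\gm\le\int\varphi\,\mathcal Q\,\dd\gm$, where
\[
\mathcal Q=\big(\tfrac12R'-KR\big)\beta g^2+cT'w-2c(w-\eta)+\frac{(N-1)c^2}{R\beta}-\mathcal G .
\]
By \eqref{ode}, \eqref{id3} and $b=\beta z_1$,
\begin{equation}\label{Q}
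R\mathcal Q=bz_1-2cz_2+2Rc\eta+c^2\,\Ex[Y\psi''(S)]-R\mathcal G .
\end{equation}

\emph{Step 3: the sign of $\mathcal Q$.}
Let $\zeta_i=\la\nabla z_i,e\ra$, so that $\zeta_0=g$ and $\zeta_1=\sqrt R\,\eta$. Since $|e|\le1$, the Gram matrix of the $\nabla z_i$ dominates $\zeta\otimes\zeta$. The two Hessians are positive definite and inverse to each other, so for every $\theta\in\R^3$
\[
\mathcal G\ge\nabla^2G(\zeta,\zeta)\ge2\,\zeta\cdot\theta-\nabla^2\Psi(\theta,\theta).
\]
The choice $\theta=(b,c,0)/\sqrt R$ yields
\[
R\mathcal G\ge2bz_1+2Rc\eta-\Ex[(b+cZ)^2\psi''(S)].
\]
Inserting this in \eqref{Q} and using \eqref{id2}, we find
\[
R\mathcal Q\le-bz_1-2cz_2+c^2\,\Ex[Y\psi''(S)]+\Ex[(b+cZ)^2\psi''(S)]=0 .
\]

\emph{Step 4: conclusion.}
The function $t\mapsto\int h\varphi\,\dd\gm$ is nonincreasing on $[0,\bar t]$. At $t=0$ we have $h=G(f,0,0)\le0$ by \eqref{initial}. Since $\bar t$ and $\bar\varphi$ are arbitrary, $G(z)\le0$ a.e.\ at every time. This means that $az_0+bz_1+cz_2\le\Psi(a,b,c)$ for all constants $a,b,c$. Letting $\eps\downarrow0$ gives \eqref{pointwise}.
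\end{proof}

\begin{remark}
With $c=0$, optimizing \eqref{pointwise} gives the Bakry--Ledoux bound $\sqrt R\,|\nabla u|\le\mathcal I(u)$, where $\mathcal I$ is the Gaussian isoperimetric function. With $c=-1$ and $a=-(b^2+N)/2$, the right-hand side of \eqref{pointwise} vanishes. Optimizing in $b$ then gives
\[
R\,|\nabla\log u|^2-2T\,\partial_t\log u\le N .
\]
This is the Li--Yau inequality for $K=0$, and the inequality of Li and Xu \cite{LX} for $K<0$.
\end{remark}

\subsection{Integration in space and time}
We move along the exponential family joining the two Gaussians. As in the classical theory of monotone likelihood ratios, one set is then an optimal test along the whole path.

\begin{proposition}\label{prop:twopoint}
Let $s,t$ be as in Theorem \ref{thm:main}, let $x,y\in X$ and $\lambda>0$, and let $f:X\to[0,1]$ be continuous with bounded support. Then
\begin{equation}\label{twopoint}
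\sfP_tf(y)-\lambda\sfP_sf(x)\le\big(\gamma_{\sfd(x,y)/\omega(s,t),V(t)}-\lambda\gamma_{0,V(s)}\big)_+(\R^2).
\end{equation}
\end{proposition}

\begin{proof}
By pointwise bounded approximation we may assume instead that $f$ is admissible. By continuity it suffices to prove the bound with $\sfd(x,y)/\omega(s,t)$ replaced by an arbitrary larger number $D$. For $\tau\in[0,1]$ set
\[
v_\tau=(1-\tau)V(s)+\tau V(t),\qquad t_\tau=V^{-1}(v_\tau),\qquad b_\tau=\frac D{\sqrt{v_\tau}},\qquad c_\tau=\frac{v_1-v_0}{v_\tau}.
\]
Then $\dot t_\tau=c_\tau T(t_\tau)$ and $\int_0^1b_\tau\sqrt{R(t_\tau)}\,\dd\tau=D\,\omega(s,t)>\sfd(x,y)$. Since $X$ is a length space, there is a curve $(x_\tau)$ from $x$ to $y$ with $|\dot x_\tau|\le b_\tau\sqrt{R(t_\tau)}$.

The function $U_\tau=\sfP_{t_\tau}f(x_\tau)$ is Lipschitz. As $b_\tau>0$, inequality \eqref{pointwise} bounds $|\nabla\sfP_{t_\tau}f|$ by a bounded continuous function, so \eqref{upper} applies. At every point of differentiability of $U$ we obtain
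\begin{equation}\label{Udot}
\dot U_\tau+aU_\tau\le\Ex\,(a+b_\tau Z+c_\tau\Theta)_+\qquad\text{for all }a\in\R .
\end{equation}

Let $\rho_\tau$ be the density \eqref{density} of $\gamma_{\tau D,v_\tau}$. Differentiating \eqref{density} shows that, under $\gamma_{\tau D,v_\tau}$, the function $\partial_\tau\log\rho_\tau$ has the law of $b_\tau Z+c_\tau\Theta$. Put $\theta_\tau=\tau v_1/v_\tau$. Then $\dot\theta_\tau>0$, and
\[
\frac1{v_\tau}=\frac{1-\theta_\tau}{v_0}+\frac{\theta_\tau}{v_1},\qquad\frac{\tau D}{v_\tau}=\theta_\tau\frac D{v_1}.
\]
Consequently
\[
\log\rho_\tau=\log\rho_0+\theta_\tau\log\frac{\rho_1}{\lambda\rho_0}-\alpha_\tau
\]
for a smooth function $\alpha$ of $\tau$ alone, with $\alpha_0=0$ and $\alpha_1=-\log\lambda$. It follows that $\dot\alpha_\tau+\partial_\tau\log\rho_\tau$ is positive exactly on the set $A=\{\rho_1>\lambda\rho_0\}$, which does not depend on $\tau$.

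Let $W_\tau=\gamma_{\tau D,v_\tau}(A)$. For $a=\dot\alpha_\tau$, the right-hand side of \eqref{Udot} equals $\dot\alpha_\tau W_\tau+\dot W_\tau$. Therefore $e^{\alpha_\tau}(U_\tau-W_\tau)$ is nonincreasing, and
\[
U_1-\lambda U_0\le W_1-\lambda W_0=(\gamma_{D,v_1}-\lambda\gamma_{0,v_0})_+(\R^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma_0,\gamma_1$ denote the two Gaussian measures in \eqref{main}. For $f$ as in Proposition \ref{prop:twopoint} and $\lambda>0$,
\[
\int f\,\dd(\sfP_t^*\mu_1-\lambda\sfP_s^*\mu_0)=\int\big(r_1\sfP_tf(x_1)-\lambda r_0\sfP_sf(x_0)\big)\dd\ppi\le\int(r_1\gamma_1-\lambda r_0\gamma_0)_+(\R^2)\,\dd\ppi .
\]
Here we used \eqref{twopoint} with parameter $\lambda r_0/r_1$; where $r_0r_1=0$ the pointwise bound is trivial. The supremum of the left-hand side over $f$ is $(\sfP_t^*\mu_1-\lambda\sfP_s^*\mu_0)_+(X)$. Since the flow preserves mass, \eqref{main} holds for each of the functionals in Lemma \ref{lem:reduction}. It therefore holds for $\mathscr H$.
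\end{proof}

\subsection{Hellinger--Wasserstein and Hellinger--Kantorovich estimates}

\begin{corollary}\label{cor:Hp}
In an $\RCD(K,\infty)$ space, for every $p\in[1,\infty)$, every $t>0$ and all probability measures $\mu_0,\mu_1$,
\[
\He_p(\sfP_t^*\mu_0,\sfP_t^*\mu_1)\le\frac{(\Ex|Z|^p)^{1/p}}{p\sqrt{R_K(t)}}\,\sfW_p(\mu_0,\mu_1).
\]
\end{corollary}

\begin{proof}
Let $\phi$ be the standard normal density and $\delta=d/\sqrt{R(t)}$. Then
\begin{equation}\label{shift}
\He_p(\gamma_{0,V(t)},\gamma_{d/\omega(t,t),V(t)})=\|\phi^{1/p}(\cdot-\delta)-\phi^{1/p}\|_{L^p(\R)}\le\delta\|(\phi^{1/p})'\|_{L^p(\R)}=\frac\delta p(\Ex|Z|^p)^{1/p}.
\end{equation}
Apply \eqref{main} with $r_0=r_1=1$ and an optimal plan $\ppi$.
\end{proof}

For $p<2$ we have $\Ex|Z|^p<1$, so this improves the constant in \eqref{LS2}.

\begin{corollary}\label{cor:HK}
Let $s,t$ be as in Theorem \ref{thm:main} and let $\mu_0,\mu_1$ be finite measures. Then $\He_2^2(\sfP_s^*\mu_0,\sfP_t^*\mu_1)$ is at most the infimum of \eqref{ET} for the cost
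\[
\ell(d)=\frac{d^2}{2\omega(s,t)^2(V(s)+V(t))}+N\log\frac{V(s)+V(t)}{2\sqrt{V(s)V(t)}},
\]
where the last term is $0$ if $s=t$. If $\mu_0,\mu_1$ are probability measures, it is also at most $2-2e^{-\ell(\sfW_2(\mu_0,\mu_1))/2}$.
\end{corollary}

\begin{proof}
Integrating the geometric mean of two densities \eqref{density} shows that, for $\He_2^2$, the integrand in \eqref{main} is
\[
r_0+r_1-2\sqrt{r_0r_1}\,e^{-\ell(\sfd(x_0,x_1))/2}.
\]
Taking $r_0=r_1=1$ and using Jensen's inequality gives the last assertion, and in particular \eqref{intro2}.

Now let $\ppi$ be a plan for which \eqref{ET} is finite. Write the Lebesgue decompositions $\mu_i=\varrho_i\pi_i+\mu_i^\perp$ and put $r_i=\varrho_i(x_i)$. Then
\[
\KL(\pi_i\mid\mu_i)=\int(r_i-1-\log r_i)\,\dd\ppi+\mu_i^\perp(X).
\]
Apply \eqref{main} to the measures $\varrho_i\pi_i$. Adding back $\mu_i^\perp$ increases $\He_2^2$ by at most $\mu_0^\perp(X)+\mu_1^\perp(X)$. The claim follows from $2\sqrt{r_0r_1}\,e^{-\ell/2}\ge2+\log r_0+\log r_1-\ell$.
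\end{proof}

For $s=t$ the cost is $d^2/(4R_K(t))$, which defines the Gaussian Hellinger--Kantorovich distance of \cite{LMS}. For $d>0$ it is strictly smaller than the cost of $\HK_{4R_K(t)}$, so Corollary \ref{cor:HK} improves \eqref{LS3}.

\section{Optimality and the role of the space forms}\label{sec:opt}

\subsection{Equality cases}

\begin{proposition}\label{prop:sharp}
Let $d\ge0$ and $s,t>0$. Suppose either that $K=0$ and $N\in[1,\infty)$, or that $K\in\R$, $N=\infty$ and $s=t$. Then there is an $\RCD(K,N)$ space with two points $x_0,x_1$ at distance $d$ such that \eqref{main} is an equality for $\ppi=\delta_{(x_0,x_1)}$, for all $r_0,r_1$ and all $\mathscr H$.
\end{proposition}

\begin{proof}
For $s=t$, take $(\R,e^{-Kx^2/2}\dd x)$. This space is $\RCD(K,\infty)$, and it is $\RCD(0,1)$ when $K=0$. Here $\sfP_t^*\delta_x=\mathcal N(e^{-Kt}x,e^{-2Kt}R_K(t))$. So the two means are $d/\sqrt{R_K(t)}$ standard deviations apart, as they are in \eqref{main}.

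For $K=0$ and $s\ne t$, take the $\RCD(0,N)$ space $([0,\infty),x^{N-1}\dd x)$. Its heat flow is a Bessel semigroup: $\sfP_t^*\delta_x$ is the image of $\gamma_{x,2t}$ under $(z,y)\mapsto\sqrt{z^2+y}$. Choose $x_0=sd/|t-s|$ and $x_1=td/|t-s|$. Since $x_0/s=x_1/t$, the density of $\gamma_{x_1,2t}$ with respect to $\gamma_{x_0,2s}$ depends only on $z^2+y$. Taking images therefore preserves every divergence. Finally, a translation and possibly a reflection in $z$ map the pair to $(\gamma_{0,2s},\gamma_{d,2t})$.
\end{proof}

The ratio of the two sides of \eqref{shift} tends to $1$ as $\delta\downarrow0$. Hence the constant in Corollary \ref{cor:Hp} is optimal for all $K,p,t$. In the cases of Proposition \ref{prop:sharp}, the first bound of Corollary \ref{cor:HK} is an equality for the measures $r_i\delta_{x_i}$, as one sees by choosing $\ppi=\sqrt{r_0r_1}\,e^{-\ell(d)/2}\delta_{(x_0,x_1)}$. So its cost cannot be lowered at any distance.

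\subsection{Failure of the comparison with curved space forms}
Let $\mathbb M$ be the simply connected space form of dimension $N$ and sectional curvature $\kappa$, with heat flow $\bar\sfP_t$ and heat kernel $\bar p_t$.

\begin{theorem}\label{thm:counter}
Let $N\ge2$ be an integer and $\kappa=\pm1$. There exist an $\RCD((N-1)\kappa,N)$ space $X$, points $x,y\in X$ and $\bar x,\bar y\in\mathbb M$ with $\sfd(x,y)=\sfd(\bar x,\bar y)$, times $0<s\le t$, and $\lambda\ge1$ such that
\[
(\sfP_s^*\delta_x-\lambda\sfP_t^*\delta_y)_+(X)>0=(\bar\sfP_s^*\delta_{\bar x}-\lambda\bar\sfP_t^*\delta_{\bar y})_+(\mathbb M).
\]
For $\kappa=1$ one can take $s=t$.
\end{theorem}

In other words, the optimal Harnack constant of $\mathbb M$ is not valid on $X$. The idea is to place a conical singularity at the point where the ratio of the two model kernels is largest.

\begin{proof}
Let $\sn=\sin$ and $I=(0,\pi)$ if $\kappa=1$, and let $\sn=\sinh$ and $I=(0,\infty)$ if $\kappa=-1$. For real $n\ge2$, let $k_t^n(r,\rho)$ be the heat kernel of
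\[
L_n=\partial_r^2+(n-1)\frac{\sn'}{\sn}\partial_r\qquad\text{in }L^2(I,\sn^{n-1}r\,\dd r).
\]
It is positive and continuous up to the endpoints of $I$.

\emph{Step 1: asymptotics.}
If $\kappa=1$, the eigenvalues of $-L_n$ are $j(j+n-1)$, $j\ge0$, and the eigenfunction for $j=1$ is $\cos r$. The eigenfunction expansion gives, uniformly in $r$ as $t\to\infty$,
\begin{equation}\label{large}
k_t^n(r,0)=c_n\big(1+(n+1)e^{-nt}\cos r+o(e^{-nt})\big).
\end{equation}
If $\kappa=-1$, put $m=(n-1)/2$, $\chi(r)=(\coth r-1/r)/r$, and
\[
F=t^{-n/2}\Big(\frac r{\sinh r}\Big)^m\exp\Big(-\frac{r^2}{4t}-m^2t+m(m-1)t\chi(r)\Big).
\]
We have $(r\chi)'=r^{-2}-\sinh^{-2}r$, and $\chi,\chi',\chi'',\chi'/r$ are bounded. A direct computation then gives $(\partial_t-L_n)F=O(t)F$ for $t\le1$, uniformly in $r$. Also $F\sinh^{n-1}r\,\dd r$ tends to a multiple of $\delta_0$ as $t\downarrow0$. Comparison with the super- and subsolutions $Fe^{\pm Ct^2}$ yields
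\begin{equation}\label{small}
k_t^n(r,0)=c_nF\,e^{O(t^2)}\qquad\text{uniformly in }r .
\end{equation}

\emph{Step 2: the configuration in $\mathbb M$.}
For $\kappa=1$ take $s=t$ and $d:=\sfd(\bar x,\bar y)=\pi/2$. For $\kappa=-1$ take $t=2s\le1$ and $d=1$. The ratio $\bar p_s(\bar x,\cdot)/\bar p_t(\bar y,\cdot)$ attains its maximum $\lambda\ge1$ at some point $\bar z$; in the hyperbolic case the ratio tends to $0$ at infinity by \eqref{small}. Thus $\bar\sfP_s^*\delta_{\bar x}\le\lambda\bar\sfP_t^*\delta_{\bar y}$.

At $\bar z$ the two kernels have the same logarithmic gradient. The kernel of $\mathbb M$ is a function of the distance whose derivative is strictly negative on $I$ \cite{CY}. Since $\bar x$ and $\bar y$ are neither equal nor antipodal, the common gradient is nonzero. Hence $\bar x,\bar y$ lie on the same ray from $\bar z$, at distances $a,b\in I$ with $|a-b|=d$.

Up to a constant factor, $\lambda k_t^N(b,\rho)-k_s^N(a,\rho)$ is the mean of $\lambda\bar p_t(\bar y,\cdot)-\bar p_s(\bar x,\cdot)$ over the sphere of radius $\rho$ about $\bar z$. This function is smooth and vanishes at $\bar z$. Therefore
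\begin{equation}\label{touch}
\lambda k_t^N(b,\rho)-k_s^N(a,\rho)=O(\rho^2)\qquad\text{as }\rho\downarrow0 .
\end{equation}

\emph{Step 3: cones.}
For $l\in[1,2)$, let $X_l$ be the completion of $I\times\mathbb S^{N-1}$ with the metric
\[
\dd r^2+\frac{N-1}{l(l+N-2)}\sn^2r\;g_{\mathbb S^{N-1}},
\]
equipped with its volume measure. Then $X_1=\mathbb M$. Each $X_l$ is the spherical or hyperbolic cone over a round sphere of radius at most $1$. It is thus an Alexandrov space of curvature at least $\kappa$ \cite[\S4]{BGP}, and hence an $\RCD((N-1)\kappa,N)$ space \cite{Pe,ZZ,KMS}. Let $x=(a,e_1)$ and $y=(b,e_1)$, so that $\sfd(x,y)=d$.

If $\xi_1$ is the first coordinate on $\mathbb S^{N-1}$, then for $\phi\in C_c^\infty(I)$
\[
\Delta\phi=L_N\phi,\qquad\Delta(\xi_1\sn^l\phi)=\xi_1\sn^l\big(L_{N+2l}-\kappa l(l+N-1)\big)\phi .
\]
The vertices of $X_l$ and the endpoints of $I$ have zero capacity, so these identities carry over to the semigroups. With
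\[
J_t(r,\rho)=e^{-\kappa l(l+N-1)t}\sn^lr\;k_t^{N+2l}(r,\rho),
\]
we obtain
\[
\sfP_t\big[(1\pm\xi_1)\phi\big](r,e_1)=\int_I\phi(\rho)\big(k_t^N(r,\rho)\pm J_t(r,\rho)\sn^l\rho\big)\sn^{N-1}\rho\,\dd\rho .
\]

Suppose that $\sfP_s^*\delta_x\le\lambda\sfP_t^*\delta_y$ in $X_l$. Testing with $(1\pm\xi_1)\phi$, $\phi\ge0$, gives
\[
|\lambda J_t(b,\rho)-J_s(a,\rho)|\sn^l\rho\le\lambda k_t^N(b,\rho)-k_s^N(a,\rho).
\]
Since $l<2$, \eqref{touch} forces $\lambda J_t(b,0)=J_s(a,0)$. It also gives $\lambda k_t^N(b,0)=k_s^N(a,0)$. Hence
\begin{equation}\label{balance}
C_l(a,s)=C_l(b,t),\qquad\text{where }C_l(r,t):=\frac1l\log\frac{J_t(r,0)}{k_t^N(r,0)}.
\end{equation}
By Step 2, \eqref{balance} holds for $l=1$. It remains to choose the times so that it fails for $l=3/2$; then $X=X_{3/2}$ has the required property.

\emph{Step 4: the sphere.}
By \eqref{large}, as $t\to\infty$,
\[
C_l(r,t)=c(l,t)+\log\sin r-\frac{N+1}le^{-Nt}\cos r+o(e^{-Nt}).
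\]
If \eqref{balance} held for both $l=1$ and $l=3/2$ along a sequence $t\to\infty$, subtracting would give $\cos a-\cos b\to0$. But $a,b\in(0,\pi)$ and $|a-b|=\pi/2$ imply $|\cos a-\cos b|\ge1$.

\emph{Step 5: hyperbolic space.}
By \eqref{small},
\[
C_l(r,t)=c(l)+\log(r/t)+(l+N-2)\,t\chi(r)+O(t^2).
\]
As $s\downarrow0$, \eqref{balance} for $l=1$ gives $a/b\to1/2$, so $a\to1$ and $b\to2$. If \eqref{balance} also held for $l=3/2$ along a sequence $s\downarrow0$, subtracting would give $\chi(1)=2\chi(2)$. This is impossible, because $r\chi(r)=\coth r-1/r$ is strictly increasing.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGS14I} L. Ambrosio, N. Gigli, G. Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, \emph{Invent. Math.} 195 (2014).
\bibitem{AGS14D} L. Ambrosio, N. Gigli, G. Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014).
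\bibitem{AGS15} L. Ambrosio, N. Gigli, G. Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015).
\bibitem{BBG} D. Bakry, F. Bolley, I. Gentil, Dimension dependent hypercontractivity for Gaussian kernels, \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{BGL14} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem{BGL15} D. Bakry, I. Gentil, M. Ledoux, On Harnack inequalities and optimal transportation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015).
\bibitem{BL96} D. Bakry, M. Ledoux, L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator, \emph{Invent. Math.} 123 (1996).
\bibitem{BL06} D. Bakry, M. Ledoux, A logarithmic Sobolev form of the Li--Yau parabolic inequality, \emph{Rev. Mat. Iberoam.} 22 (2006).
\bibitem{Ba} R. Bamler, Entropy and heat kernel bounds on a Ricci flow background, arXiv:2008.07093.
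\bibitem{BE} F. Baudoin, N. Eldredge, Transportation inequalities for Markov kernels and their applications, \emph{Electron. J. Probab.} 26 (2021).
\bibitem{Bl} D. Blackwell, Equivalent comparisons of experiments, \emph{Ann. Math. Statist.} 24 (1953).
\bibitem{BGP} Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, \emph{Russian Math. Surveys} 47 (1992).
\bibitem{CY} J. Cheeger, S.-T. Yau, A lower bound for the heat kernel, \emph{Comm. Pure Appl. Math.} 34 (1981).
\bibitem{DM} N. De Ponti, A. Mondino, Sharp Cheeger--Buser type inequalities in $\RCD(K,\infty)$ spaces, \emph{J. Geom. Anal.} 31 (2021).
\bibitem{EKS} M. Erbar, K. Kuwada, K.-T. Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, \emph{Invent. Math.} 201 (2015).
\bibitem{Gi} N. Gigli, Nonsmooth differential geometry, \emph{Mem. Amer. Math. Soc.} 251 (2018).
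\bibitem{Han} B.-X. Han, Ricci tensor on $\RCD^*(K,N)$ spaces, \emph{J. Geom. Anal.} 28 (2018).
\bibitem{Ko} R. Koirala, Sharp Gaussian isoperimetry along a Ricci flow, arXiv:2605.21193.
\bibitem{KS} K. Kuwada, K.-T. Sturm, Monotonicity of time-dependent transportation costs and coupling by reflection, \emph{Potential Anal.} 39 (2013).
\bibitem{KMS} K. Kuwae, Y. Machigashira, T. Shioya, Sobolev spaces, Laplacian, and heat kernel on Alexandrov spaces, \emph{Math. Z.} 238 (2001).
\bibitem{LX} J. Li, X. Xu, Differential Harnack inequalities on Riemannian manifolds I: linear heat equation, \emph{Adv. Math.} 226 (2011).
\bibitem{LY} P. Li, S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, \emph{Acta Math.} 156 (1986).
\bibitem{LMS} M. Liero, A. Mielke, G. Savar\'e, Optimal entropy-transport problems and a new Hellinger--Kantorovich distance between positive measures, \emph{Invent. Math.} 211 (2018).
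\bibitem{LS} G. Luise, G. Savar\'e, Contraction and regularizing properties of heat flows in metric measure spaces, arXiv:1904.09825.
\bibitem{Pe} A. Petrunin, Alexandrov meets Lott--Villani--Sturm, \emph{M\"unster J. Math.} 4 (2011).
\bibitem{Sa} G. Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014).
\bibitem{YZ} C. Yu, F. Zhao, Li--Yau multiplier set and optimal Li--Yau gradient estimate on hyperbolic spaces, arXiv:1807.05709.
\bibitem{ZZ} H.-C. Zhang, X.-P. Zhu, Ricci curvature on Alexandrov spaces and rigidity theorems, \emph{Comm. Anal. Geom.} 18 (2010).
\end{thebibliography}
\end{document}
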